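# All ground states of Kitaev's quantum double models: arbitrary finite groups, small perturbations, and generic uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all infinite volume ground states of Kitaev's quantum double model on $\mathbb Z^2$ for every finite group. We then prove that the classification is stable: for every sufficiently small quasi-local perturbation, the ground states are exactly the mixtures of lowest-energy vectors in finitely many anyon sectors. Finally, we prove that a generic small translation-invariant perturbation has exactly one infinite volume ground state.

## 1. Previous results and what is new

Cha, Naaijkens and Nachtergaele [1] classified the ground states of Kitaev's model [2] for **abelian** $G$, finding $|G|^2$ sectors. They left non-abelian groups open. They also stated the expectation that charged ground states do not survive a generic perturbation. The closest other results known to me are the following.

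- Cheng, Higson, Polo Ojito and Prodan [3] describe the full ground-state space for a broad class of stabilizer models. These are commuting Pauli models built from abelian groups.
- For non-abelian $G$, the frustration-free ground state is unique [4], and Hamdan [5] studied a family of anyonic ground states. Bols and Vadnerkar [6] classified the irreducible representations satisfying the cone superselection criterion; see also [7]. That classification assumes the criterion, which an arbitrary ground state is not known in advance to satisfy.
- Under small perturbations, the gap above the vacuum is stable [8, 9, 10], and so is the abelian anyon structure [11]. These results do not exclude additional ground states. Control under arbitrary boundary conditions is known near product states [12] and near invertible frustration-free states [13], neither of which has anyons.

This paper proves three results which, to my knowledge, are new. Theorem A solves the non-abelian problem of [1], with explicit multiplicities. Theorem B classifies all ground states on an open set of Hamiltonians, with no assumption of commutativity, frustration freeness or translation invariance. Theorem C proves the expectation of [1] for translation-invariant perturbations, in the sense of Baire category. Theorems B and C are new even for the toric code.

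## 2. Setting and statements

### The model

Fix a finite group $G$. Each edge of $\mathbb Z^2$ carries $\ell^2(G)$, and $\mathcal A$ is the quasi-local algebra, with translations $T_x$. Basis configurations are connections: $c_{vv'}\in G$, with $c_{v'v}=c_{vv'}^{-1}$. The transport along a path is the ordered product of its edge values. A gauge transformation $k$ acts by $c_{vv'}\mapsto k_vc_{vv'}k_{v'}^{-1}$.

Let $A_v^g$ be the gauge transformation by $g$ at $v$, and let $A_v=|G|^{-1}\sum_gA_v^g$. Let $B_f$ project onto trivial holonomy around the face $f$. A *cell* is a vertex or a face. The projections $q_v=1-A_v$ and $q_f=1-B_f$ commute, and the Hamiltonian is
$$H=\sum_{\text{cells }s}q_s .$$

Let $\mathcal A_n(x)$ be the algebra of the edges in the box $x+[-n,n]^2$. Let $S_n(x)$ consist of the faces and interior vertices of that box, and put
$$N_n(x)=\sum_{s\in S_n(x)}q_s,\qquad P_n(x)=\prod_{s\in S_n(x)}(1-q_s).$$
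We omit $x$ when $x=0$, and $|x|$ is the maximum norm. We have $P_n(x)^\perp\le N_n(x)$ and $|S_n|\le 8n^2$. Each cell lies in $S_n(x)$ for at most $4n^2$ values of $x$.

### Interactions and ground states

Let $\mathbb E_{n,x}$ be the normalized partial trace onto $\mathcal A_n(x)$, and define
$$\|O\|_{p,x}=\|O\|+\sup_{n\ge0}(1+n)^p\|O-\mathbb E_{n,x}O\|.$$
Let $\mathcal A_\infty$ be the Fréchet algebra on which all these norms are finite.

An *interaction* is a family $\Phi=(\Phi_x)_{x\in\mathbb Z^2}$ of self-adjoint elements with $\|\Phi\|_p:=\sup_x\|\Phi_x\|_{p,x}<\infty$ for every $p\in\mathbb N$. This includes all bounded finite-range interactions, in particular $H$. It is *translation invariant* if $\Phi_x=T_x\Phi_0$.

Put $\delta_\Phi(O)=\sum_x[\Phi_x,O]$. The set $\mathrm{GS}(\Phi)$ of *ground states* consists of the states $\omega$ with
$$\omega(O^*\delta_\Phi(O))\ge0\qquad\text{for all local }O.$$

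### Sectors

Let $v_0=0$ and $f_0=[0,1]^2$. Let $B^h$ project onto counterclockwise holonomy $h$ around $f_0$, based at $v_0$. The operators $A_{v_0}^gB^h$ span a copy $\mathcal D$ of the quantum double $C(G)\rtimes G$.

The irreducible representations $(\sigma_a,V_a)$ of $\mathcal D$ are labelled by a finite set $\mathcal I$ of pairs $a=(\mathcal C,R)$. Here $\mathcal C$ is a conjugacy class, and $R$ is an irreducible representation of the centralizer $Z(g_{\mathcal C})$ of a fixed $g_{\mathcal C}\in\mathcal C$. As a $G$-module, $V_a=\mathrm{Ind}_{Z(g_{\mathcal C})}^GR$, and $\sigma_a(B^h)=0$ for $h\notin\mathcal C$. We write $0$ for the label $(\{1\},\text{trivial})$.

In Section 3 we construct pairwise inequivalent irreducible representations $(\pi_a,\mathcal H_a)$ of $\mathcal A$ with
$$\mathcal H_a=\bigoplus_{X\text{ finite set of cells}}\mathcal H_a(X).\tag{1}$$
On $\mathcal H_a(X)$, the projection $q_s$ equals $1$ for $s\in X$ and $0$ otherwise. Let $N$ act as $|X|$ on $\mathcal H_a(X)$. The space $\mathcal H_0(\emptyset)$ is spanned by a unit vector $\Omega_0$, which represents the frustration-free state $\omega_0$. We often omit $\pi_a$ from the notation.

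For closed subspaces $\mathcal G_a\subset\mathcal H_a$, let $\mathcal S((\mathcal G_a)_a)$ be the set of states
$$\omega=\sum_{a\in\mathcal I}\operatorname{Tr}\big(\rho_a\,\pi_a(\cdot)\big),\qquad \rho_a\ge0,\quad\sum_a\operatorname{Tr}\rho_a=1,\tag{2}$$
with $\rho_a$ supported in $\mathcal G_a$. Since the $\pi_a$ are irreducible and inequivalent, $\omega$ determines the $\rho_a$.

### Results

**Theorem A.** *For every finite group $G$, $\mathrm{GS}(H)=\mathcal S((\mathcal G_a)_a)$, where $\mathcal G_a$ is the direct sum of the following spaces $\mathcal H_a(X)$.*

| $a=(\mathcal C,R)$ | $X$ | $\dim\mathcal H_a(X)$ |
|---|---|---|
| $\mathcal C=\{1\}$, $R$ trivial | empty | $1$ |
| $\mathcal C=\{1\}$, $R$ nontrivial | any one vertex | $\dim R$ |
| $\mathcal C\ne\{1\}$, $R$ trivial | any one face | $1$ |
| $\mathcal C\ne\{1\}$, $R$ nontrivial | any vertex together with any face | $\lvert\mathcal C\rvert\dim R$ |
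| $\mathcal C\ne\{1\}$, $R$ nontrivial | any two distinct faces | $\mu_a$ |

*Here, with $\chi_R$ the character of $R$,*
$$\mu_a=\frac1{|Z(g_{\mathcal C})|}\sum_{k\in Z(g_{\mathcal C})}|Z(k)|\,\chi_R(k).$$

For abelian $G$ the last row vanishes, and we recover the main theorem of [1]. In general it gives a further kind of ground state, with two fluxes and no violated vertex. For $S_3$, the three values of $\mu_a$ are $2,1,1$.

**Theorem B.** *For every finite $G$ there are $p_0\in\mathbb N$ and $\varepsilon_0>0$ with the following property. If $W$ is an interaction with $\|W\|_{p_0}<\varepsilon_0$, then there are an automorphism $\alpha$ of $\mathcal A$, generated by a path of interactions, and self-adjoint operators $H_a^W$ on $\mathcal H_a$, satisfying $\frac34N\le H_a^W\le\frac54N$ as forms, such that*
$$\mathrm{GS}(H+W)=\{\varphi\circ\alpha:\varphi\in\mathcal S((\mathcal G_a^W)_a)\},\qquad \mathcal G_a^W=\ker\big(H_a^W-\inf\operatorname{spec}H_a^W\big).$$
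*Moreover:*

1. *There are at most $|\mathcal I|$ equivalence classes of pure ground states, and $\mathcal G_0^W=\mathbb C\Omega_0$.*
2. *Put $\omega_W=\omega_0\circ\alpha$. Every ground state $\omega$ satisfies $(\omega-\omega_W)(T_xO)\to0$ as $|x|\to\infty$, for every $O\in\mathcal A$.*
3. *If $W$ is translation invariant, $\omega_W$ is the only periodic ground state.*

Let $\mathcal U$ be the set of translation-invariant interactions with $\|W\|_{p_0}<\varepsilon_0$. It is an open subset of a Fréchet space, topologized by the norms $\|\cdot\|_p$.

**Theorem C.** *The set of $W\in\mathcal U$ for which $H+W$ has exactly one ground state is a dense $G_\delta$ in $\mathcal U$. It contains the finite-range interactions (13) for all small $\lambda>0$, whose unique ground state is $\omega_0$ itself.*

Uniqueness here is among all states, whether or not they are translation invariant. The theorem does not decide uniqueness for a prescribed perturbation such as a uniform magnetic field.

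### Cited tools

A *path* of interactions is a family $\Phi(u)$ with $u\mapsto\Phi_x(u)$ norm continuous for each $x$, and $\sup_u\|\Phi(u)\|_p<\infty$ for each $p$. We use the following locality estimates [14, Lemmas 2.3, 2.7 and 2.10].

**(L1)** We have $\|[O,O']\|\le C_p\|O\|_{p,x}\|O'\|_{p,y}(1+|x-y|)^{-p}$. On $\mathcal A_\infty$, the sum defining $\delta_\Phi$ converges absolutely and agrees with the closure of its restriction to local operators.

**(L2)** A path generates a unique cocycle of automorphisms with $\partial_u\alpha_{r,u}(O)=i\alpha_{r,u}(\delta_{\Phi(u)}O)$. For every $p$ there is $p'\ge p$ such that
$$\|\alpha_{r,u}(O)\|_{p,x}\le C(1+|u-r|)^k\|O\|_{p,x},$$
where $C,k$ depend only on $p$ and an upper bound for $\sup_u\|\Phi(u)\|_{p'}$.

Reference [14] is written for fermions and notes that its statements also hold for spins. To match conventions, attach two edges to each vertex and telescope $\Phi_x$ using the maps $\mathbb E_{n,x}$.

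Duhamel's formula bounds the difference of two such evolutions of a local $O$ by
$$\Big|\int_r^t\sum_x\|[\Phi^\ell_x(u)-\Phi_x(u),\alpha_{u,t}(O)]\|\,du\Big|.$$
Thus (L1), (L2) and dominated convergence give:

**(L3)** If paths $\Phi^\ell$ are uniformly bounded in each $\|\cdot\|_p$, and $\Phi^\ell_x(u)\to\Phi_x(u)$ in norm for all $x,u$, then their automorphisms converge pointwise in norm.

We write $\tau_t^\Phi$ for the dynamics of a constant path. The dense invariant subspace $\mathcal A_\infty$ is a core for its generator, and by (L1) so is the local algebra. We may therefore use [15, Proposition 5.3.19 and Theorem 5.3.37]:

**(GS)** A state is a ground state if and only if it is invariant and its GNS Hamiltonian is nonnegative. The ground states form a weak\*-closed face of the state space.

## 3. States of finite energy

Put $Q_n=\prod_{s\in S_n\setminus\{v_0,f_0\}}(1-q_s)$. This projection commutes with $\mathcal D$. The next two lemmas use ideas also found in [6]: move excitations to one site, and describe that site by $\mathcal D$. We give direct proofs in the form we need.

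**Lemma 1 (sweeping).** *For each $n\ge1$ there are finitely many $K_i\in\mathcal A_n$ such that*
$$\sum_iK_i^*K_i=1,\qquad Q_nK_i=K_i,\qquad [K_i,q_s]=0\quad(s\notin S_n).$$

*Proof.* We compose two elementary operations.

*Flux move.* Suppose the faces $f,f'$ share the edge $vv'$. Let $L^g$ act by $c_{vv'}\mapsto gc_{vv'}$. For each connection exactly one $g$ makes $f$ flat, so
$$\sum_g(L^g)^*B_fL^g=1.\tag{3}$$
The operators $B_fL^g$ have range in $\ker q_f$ and commute with $q_s$ for $s\notin\{f,f',v\}$.

*Charge move.* For adjacent vertices $v,v'$, let $\Delta^g$ project onto $c_{vv'}=g$. Since $\Delta^gA_v\Delta^g=|G|^{-1}\Delta^g$, the operators $K_g=|G|^{1/2}A_v\Delta^g$ satisfy $\sum_gK_g^*K_g=1$. They have range in $\ker q_v$ and commute with $q_s$ for $s\notin\{v,v'\}$.

Choose a spanning tree of the faces of the box, rooted at $f_0$. Apply a flux move from each non-root face to its parent, treating children before parents. The shared edge always has an endpoint interior to the box, and we take that endpoint as $v$. Then apply charge moves in the same manner along a spanning tree of the interior vertices, rooted at $v_0$.

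Each move commutes with $q_s$ for all previously cleared cells and all cells outside $S_n$. The products of the successive operators are the required $K_i$. ∎

**Lemma 2 (compression).** *There is a unital completely positive map $\mathcal E:\mathcal A\to\mathcal D$ such that*
$$Q_nOQ_n=\mathcal E(O)Q_n\qquad(O\in\mathcal A_{n-1}).\tag{4}$$
*It is the identity on $\mathcal D$, and $\mathcal E(q_s)=0$ for $s\notin\{v_0,f_0\}$.*

*Proof.* The case $n=1$ of (4) is trivial, so let $n\ge2$. The range of $Q_n$ consists of the functions on connections of the box that are supported on connections flat off $f_0$ and are gauge invariant at interior vertices other than $v_0$.

For a connection flat off $f_0$, let $\beta$ be its restriction to the outer boundary. Let $t$ be the transport along the horizontal axis from $v_0$ to $z=(n,0)$. The box with $f_0$ removed is an annulus, so the holonomy around $f_0$ is
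$$h(\beta,t)=t\,\mathrm{hol}_z(\beta)\,t^{-1}.$$
The fundamental group of the annulus is generated by $\partial f_0$. Hence every value of $h$ occurs, and two such connections with the same $h$ differ by a gauge transformation $k$ with $k_{v_0}=1$. If they have the same $t$, then $k_z=1$. If they also have the same $\beta$, then $k=1$ on the whole boundary. So $(\beta,t)$ determines the orbit under gauge transformations at interior vertices other than $v_0$.

Boundary gauge transformations act transitively on each level set of $h(\beta,t)$. Indeed, they can set $t$ and all but the last boundary edge to $1$, and the last edge then carries $h$. In particular, every pair $(\beta,t)$ occurs.

The normalized orbit sums therefore form an orthonormal basis $|\beta,t\rangle$ of the range of $Q_n$, and
$$A_{v_0}^gB^h|\beta,t\rangle=\delta_{h,h(\beta,t)}|\beta,gt\rangle.$$
This shows that $d\mapsto dQ_n$ is an injective \*-homomorphism on $\mathcal D$.

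An operator $O\in\mathcal A_{n-1}$ acts on no edge touching the boundary. Thus $Q_nOQ_n$ commutes with functions of $\beta$ and with boundary gauge transformations restricted to the box. The first property gives
$$Q_nOQ_n|\beta,t\rangle=\sum_gm_g(\beta,t)|\beta,gt\rangle.$$
The second shows that $m_g$ depends only on $h(\beta,t)$. So (4) holds with $\mathcal E(O)=\sum_{g,h}m_g(h)A_{v_0}^gB^h$.

Injectivity and $Q_{n+1}\le Q_n$ show that $\mathcal E(O)$ is independent of $n$. The map is a compression followed by a \*-isomorphism, so it is unital and completely positive, and it extends to $\mathcal A$. The remaining assertions follow from (4). ∎

The projection $A_{v_0}B_{f_0}$ is the central projection of $\mathcal D$ belonging to the character $\sigma_0$. With $\omega_0=\sigma_0\circ\mathcal E$, equation (4) gives $P_nOP_n=\omega_0(O)P_n$. Hence $\omega_0$ is the only state vanishing on all $q_s$. It is therefore translation invariant, and
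$$P_n(x)\,O\,P_n(x)=\omega_0(O)P_n(x)\qquad(O\in\mathcal A_{n-1}(x)).\tag{5}$$

Define $(\pi_a,\mathcal H_a)$ to be the minimal Stinespring dilation of $\sigma_a\circ\mathcal E$. Thus $V_a\subset\mathcal H_a$ is cyclic, and the compression of $\pi_a(O)$ to $V_a$ is $\sigma_a(\mathcal E(O))$.

**Proposition 3.** *The $\pi_a$ are irreducible and pairwise inequivalent, and (1) holds. If a state satisfies $\sum_s\omega(q_s)<\infty$, its GNS representation is a direct sum of copies of the $\pi_a$. In particular, $\omega$ has the form (2).*

*Proof.* In any representation $\pi$, let $Q$ be the strong limit of $\pi(Q_n)$. By (4),
$$Q\pi(O)Q=\pi(\mathcal E(O))Q.\tag{6}$$

For $\xi\in V_a$ and $d\in\mathcal D$, the vector $\pi_a(d)\xi$ has the same norm as its projection $\sigma_a(d)\xi$ onto $V_a$, so the two are equal. Also $q_s\xi=0$ for $s\notin\{v_0,f_0\}$, so $V_a\subset Q\mathcal H_a$. Equation (6) and cyclicity now give
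$$Q\mathcal H_a=V_a.\tag{7}$$
An intertwiner from $\pi_a$ to $\pi_{a'}$ therefore restricts to a $\mathcal D$-intertwiner $V_a\to V_{a'}$, and this restriction determines it. Schur's lemma gives irreducibility and inequivalence.

For local $O$ and $\xi\in V_a$, all but finitely many $q_s$ annihilate $\pi_a(O)\xi$. Such vectors span a dense subspace, which proves (1).

Now let $(\pi,\mathcal H,\Omega)$ be the GNS triple of $\omega$. Let $\Omega_n$ be the projection of $\Omega$ onto $\bigcap_{s\notin S_n}\ker\pi(q_s)$. Then
$$\|\Omega-\Omega_n\|^2\le\sum_{s\notin S_n}\omega(q_s)\longrightarrow0.$$
By Lemma 1, $\pi(K_i)\Omega_n\in Q\mathcal H$ and $\Omega_n=\sum_i\pi(K_i^*)\pi(K_i)\Omega_n$. Hence $Q\mathcal H$ is cyclic.

Decompose $Q\mathcal H$ into orthogonal irreducible $\mathcal D$-modules. By (6), they generate mutually orthogonal subrepresentations, each a minimal dilation of some $\sigma_a\circ\mathcal E$. ∎

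**Lemma 4 (swaps).** *For adjacent vertices $s,s'$, or adjacent faces $s,s'$, there is a self-adjoint unitary $\Sigma_{s,s'}$, supported on the edges of the two stars or faces, with these properties. It exchanges $q_s$ and $q_{s'}$, commutes with every other $q_{s''}$, and is the identity on $\ker q_s\cap\ker q_{s'}$. The construction commutes with translations.*

*Proof.* For vertices $v,v'$, apply to each connection $c$ the gauge transformation $k_v=c_{v'v}$, $k_{v'}=c_{vv'}$. For neighbours $y\notin\{v,v'\}$, this reads
$$c_{vv'}\mapsto c_{v'v},\qquad c_{vy}\mapsto c_{v'v}c_{vy},\qquad c_{v'y}\mapsto c_{vv'}c_{v'y}.$$
These formulas define an involution that exchanges $A_v^g$ and $A_{v'}^g$ and commutes with the other gauge transformations. It keeps each connection in its orbit under gauge transformations at $v,v'$. So it preserves flatness and fixes every function invariant at both vertices.

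For faces sharing the edge $vv'$, let $\gamma,\gamma'$ be the transports from $v$ to $v'$ along the other three sides of each face. Flatness of the two faces means $c_{vv'}=\gamma$ and $c_{vv'}=\gamma'$, respectively. Exchange these two values of $c_{vv'}$ and fix all other values. This involution is gauge equivariant and has the stated properties. ∎

**Proposition 5.** *The lowest eigenspace of $N$ on $\mathcal H_a$ is the space $\mathcal G_a$ of Theorem A, with the stated dimensions.*

*Proof.* By Lemma 4, $\dim\mathcal H_a(X)$ depends only on the numbers of vertices and faces in $X$. By (7),
$$V_a=\bigoplus_{X\subset\{v_0,f_0\}}\mathcal H_a(X).$$
On $V_a$, the projection $B_{f_0}$ is $1$ if $\mathcal C=\{1\}$ and $0$ otherwise. By Frobenius reciprocity, $A_{v_0}$ has rank one if $R$ is trivial and rank zero otherwise. This proves the first three rows.

Suppose $\mathcal C\ne\{1\}$ and $R$ is nontrivial. Then $\mathcal H_a(X)=0$ for $|X|\le1$, and $\mathcal H_a(\{v_0,f_0\})=V_a$, which gives the fourth row.

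If $v$ is adjacent to $v_0$, the charge moves from $v$ to $v_0$ map $\mathcal H_a(\{v,v_0\})$ into $\mathcal H_a(\emptyset)\oplus\mathcal H_a(\{v_0\})=0$. Since $\sum_gK_g^*K_g=1$, the two-vertex spaces vanish.

It remains to treat two faces. Let $f_1=[0,1]\times[-1,0]$, and let $L^g$ be left multiplication on the edge from $v_0$ to $(1,0)$. Let $Q'$ project onto the sum of the $\mathcal H_a(X)$ with $X\subset\{v_0,f_0,f_1\}$. It commutes with $L^g$, and $Q'B_{f_1}=Q$. Thus (3) gives $Q'=\sum_g(L^g)^*QL^g$. We also have
$$L^gA_{v_0}^k(L^g)^*=L^{gkg^{-1}k^{-1}}A_{v_0}^k,\qquad QL^gQ=\delta_{g,1}Q.$$
Therefore
$$\dim\mathcal H_a(\{f_0,f_1\})=\operatorname{Tr}(Q'A_{v_0})=\frac1{|G|}\sum_{k\in G}|Z(k)|\operatorname{Tr}\sigma_a(A_{v_0}^k).$$
By Frobenius reciprocity for the class function $k\mapsto|Z(k)|$, this equals $\mu_a$. ∎

## 4. Perturbations that annihilate the vacuum

Fix $\varepsilon_1>0$ so small that the numbers $\eta_n=200\varepsilon_1n^{-6}$ satisfy
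$$\sum_{n\ge1}8n^2(1+2n)^2\eta_n\le\tfrac14.\tag{8}$$
Call an interaction $w$ *admissible* if $\|w\|_6<\varepsilon_1$ and $\pi_0(w_x)\Omega_0=0$ for all $x$. The following decomposition is of the kind used in gap stability proofs [8, 9].

**Lemma 6.** *If $w$ is admissible, then $w_x=\sum_{n\ge1}w_{x,n}$, where*
$$w_{x,n}=w_{x,n}^*\in\mathcal A_n(x),\qquad w_{x,n}P_n(x)=0,\qquad\|w_{x,n}\|\le\eta_n.$$
*In particular,*
$$\pm w_{x,n}\le\eta_nP_n(x)^\perp\le\eta_nN_n(x).\tag{9}$$

*Proof.* Put $O_n=\mathbb E_{n-1,x}w_x$, so that $\|O_n-w_x\|\le\varepsilon_1n^{-6}$. Applying (5) to $O_n^2$ gives
$$\|O_nP_n(x)\|=\|\pi_0(O_n)\Omega_0\|\le\varepsilon_1n^{-6}.$$
Hence $O_n'=P_n(x)^\perp O_nP_n(x)^\perp$ satisfies $\|O_n'-w_x\|\le3\varepsilon_1n^{-6}$. Set $O_0'=0$ and $w_{x,n}=O_n'-O_{n-1}'$. The assertions follow from $P_n(x)\le P_{n-1}(x)$ and $3(1+2^6)<200$. ∎

The next proposition is the key step. It bounds the *total* number of excitations in an arbitrary ground state.

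**Proposition 7.** *If $w$ is admissible and $\omega\in\mathrm{GS}(H+w)$, then $\sum_s\omega(q_s)\le3$.*

*Proof.* Put $\nu_\ell=\omega(N_\ell)$. Take the operators $K_i\in\mathcal A_\ell$ of Lemma 1, and let $\Psi(O)=\sum_iK_i^*OK_i$. They leave at most two excitations in $S_\ell$ and commute with all other $q_s$. Thus
$$\Psi(N_m)\le2+N_m-N_\ell\qquad(m\ge\ell).\tag{10}$$

The sum $y=\sum_n\sum_{|x|\le\ell+n}w_{x,n}$ converges in norm, and $\delta_{H+w}(K_i)=[N_\ell+y,K_i]$. By (9),
$$\pm y\le\sum_n4n^2\eta_nN_{\ell+2n}.$$
Summing the ground state inequalities for the $K_i$ gives
$$\omega(N_\ell+y)\le\omega(\Psi(N_\ell+y)).$$
Together with (10), these inequalities yield
$$\nu_\ell\le2+\sum_n8n^2\eta_n\,(1+\nu_{\ell+2n}).\tag{11}$$

For $M\ge1$, let $m_M=\sup_{\ell\ge1}\nu_\ell/(M+\ell)^2$. This is finite because $\nu_\ell\le8\ell^2$. Insert
$$\nu_{\ell+2n}\le m_M(M+\ell)^2(1+2n)^2$$
into (11) and use (8). We obtain $m_M\le\frac9{4M^2}+\frac14m_M$, so $m_M\le3/M^2$. Hence $\nu_\ell\le3(1+\ell/M)^2$. Let $M\to\infty$, and then $\ell\to\infty$. ∎

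For $\psi\in\operatorname{Dom}N^{1/2}\subset\mathcal H_a$, equations (8) and (9) give
$$\sum_{x,n}|\langle\psi,w_{x,n}\psi\rangle|\le\sum_{x,n}\eta_n\|P_n(x)^\perp\psi\|^2\le\tfrac14\|N^{1/2}\psi\|^2.\tag{12}$$
The form $\|N^{1/2}\psi\|^2+\sum_x\langle\psi,w_x\psi\rangle$ is therefore closed on $\operatorname{Dom}N^{1/2}$. It defines a self-adjoint operator $H_a[w]$ with $\frac34N\le H_a[w]\le\frac54N$. Put
$$\mathcal G_a[w]=\ker\big(H_a[w]-\inf\operatorname{spec}H_a[w]\big).$$
The form bounds show that $\mathcal G_0[w]=\mathbb C\Omega_0$, with a spectral gap of at least $3/4$.

**Proposition 8.** *If $w$ is admissible, then $\mathrm{GS}(H+w)=\mathcal S((\mathcal G_a[w])_a)$.*

*Proof.* We first show that $H_a[w]$ implements $\tau^{H+w}$ in $\pi_a$. Let $w^\ell$ retain only the terms with $|x|\le\ell$. The operator $N$ implements $\tau^H$, so by the Dyson series $H_a[w^\ell]$ implements $\tau^{H+w^\ell}$.

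Consider
$$\mathsf b_\ell=(N+1)^{-1/2}\Big(\sum_{|x|\le\ell}w_x\Big)(N+1)^{-1/2}.$$
By (12), $\|\mathsf b_\ell\|\le1/4$. For $m>\ell$, Lemma 6, the Cauchy–Schwarz inequality and (12) give
$$\|(\mathsf b_m-\mathsf b_\ell)\psi\|^2\le\tfrac14\sum_{|x|>\ell}\sum_n\eta_n\|P_n(x)^\perp(N+1)^{-1/2}\psi\|^2,$$
which tends to zero as $\ell\to\infty$. Thus $\mathsf b_\ell$ converges strongly, and
$$(H_a[w^\ell]+1)^{-1}=(N+1)^{-1/2}(1+\mathsf b_\ell)^{-1}(N+1)^{-1/2}$$
converges strongly to $(H_a[w]+1)^{-1}$. The unitary groups then converge strongly, and (L3) proves the claim.

Since $\pi_a$ is irreducible, a vector state in $\pi_a$ is invariant exactly when the vector is an eigenvector of $H_a[w]$. Its GNS Hamiltonian is then $H_a[w]$ minus the eigenvalue. By (GS), it is a ground state exactly when the vector lies in $\mathcal G_a[w]$. Closedness and convexity give $\mathcal S((\mathcal G_a[w])_a)\subset\mathrm{GS}(H+w)$.

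Conversely, every ground state has the form (2), by Propositions 7 and 3. Ground states form a face, so every unit eigenvector of $\rho_a$ with nonzero eigenvalue defines a ground state. It therefore lies in $\mathcal G_a[w]$. ∎

**Proof of Theorem A.** Take $w=0$ in Proposition 8 and apply Proposition 5. ∎

## 5. Arbitrary small perturbations

We now conjugate a general perturbation to an admissible one. We use the quasi-adiabatic flow of [16, 17], following the stability strategy of [8, 9, 10]. We need a conjugacy of the whole dynamics on $\mathcal A$, so we give the proof.

**Proposition 9.** *There are $p_0$ and $\varepsilon_0>0$ such that, whenever $\|W\|_{p_0}<\varepsilon_0$, there are an admissible $w$ and an automorphism $\alpha$ generated by a path of interactions with*
$$\alpha\circ\tau_t^{H+W}=\tau_t^{H+w}\circ\alpha.$$
*If $W$ is translation invariant, then so is $w$, and $\alpha$ commutes with translations.*

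*Proof.* **Step 1: construction.** Choose a real even Schwartz function $\phi$ such that $\hat\phi(E)=\int\phi(t)e^{itE}dt$ equals $1$ at $E=0$ and vanishes for $|E|\ge1/2$. Put
$$\kappa(t)=-\operatorname{sgn}(t)\int_{|t|}^\infty\phi(r)\,dr.$$
Then $\kappa$ decays rapidly, and its distributional derivative is $\phi$ minus the Dirac mass at zero. For $u\in[0,1]$ define
$$\Theta_x(u)=\int\kappa(t)\tau_t^{H+uW}(W_x)\,dt,\qquad F_x(u)=\int\phi(t)\tau_t^{H+uW}(W_x)\,dt.$$
By (L2) and (L3), these are paths of interactions. Let $\alpha_u=\alpha_{0,u}$ be generated by $\Theta$, and set
$$Y_x(u)=\alpha_u(F_x(u)),\qquad w_x(u)=\int_0^u\big(Y_x(r)-\omega_0(Y_x(r))\big)\,dr.$$
We will take $\alpha=\alpha_1$ and $w=w(1)$. The construction respects translations.

Let $p_1$ be the exponent $p'$ of (L2) for $p=6$, and let $p_0$ be the exponent for $p=p_1$. If $\|W\|_{p_0}\le1$, then (L2) gives $\|\Theta(u)\|_{p_1}\le C$ and $\|F(u)\|_6\le C\|W\|_6$. A second application gives $\|w(u)\|_6\le C'\|W\|_6$, with $C'$ independent of $W$ and $u$. Choose $\varepsilon_0\le1$ with $C'\varepsilon_0<\varepsilon_1$.

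**Step 2: finitely many nonzero terms.** Suppose only finitely many $W_x$ are nonzero. Work in the faithful representation $\pi_0$, and write $W,\Theta,F,Y$ also for the sums over $x$. Put $H(u)=N+uW$. Then $\alpha_u(O)=U(u)^*OU(u)$, where $U'=-i\Theta U$ and $U(0)=1$.

Integration by parts shows that $\Theta(u)$ preserves $\operatorname{Dom}N$ and
$$i[H(u),\Theta(u)]=W-F(u).$$
In particular, $[N,\Theta(u)]$ is bounded and norm continuous in $u$. The differential equations for $U$ and $U^*$ therefore also hold in the bounded operators on $\operatorname{Dom}N$ with its graph norm. Differentiating $U^*H(u)U$ gives $U^*(W-i[H(u),\Theta])U=Y$. Hence
$$\widetilde H(u):=U(u)^*H(u)U(u)=N+\int_0^uY(r)\,dr=N+\sum_xw_x(u)+\text{const}.$$
At $u=1$, this proves the conjugacy. It remains to show that $w_x(1)\Omega_0=0$.

Call $u$ *good* if the bottom of the spectrum of $H(u)$ is a simple eigenvalue with a gap larger than $1/2$. This condition is open and holds at $u=0$. Let $u_*$ be the supremum of those $u\le1$ for which all of $[0,u]$ is good.

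For $u<u_*$, let $\Omega(u)$ be the ground vector and $E(u)$ its energy. Then
$$F_x(u)\Omega(u)=\hat\phi(H(u)-E(u))W_x\Omega(u)\in\mathbb C\Omega(u).$$
Thus each self-adjoint operator $Y_x(u)$ commutes with the ground projection $\Pi(u)$ of $\widetilde H(u)$. The Riesz formula gives
$$\Pi'(u)=\frac1{2\pi i}\oint(z-\widetilde H(u))^{-1}Y(u)(z-\widetilde H(u))^{-1}dz=0.$$
Indeed, the integrand is block diagonal, with a pure double pole on the range of $\Pi(u)$ and no enclosed pole on its complement.

So $\Omega_0$ is an eigenvector of every $Y_x(u)$ for $u<u_*$, and $w(u_*)$ is admissible. By (12), $\widetilde H(u_*)$ has a simple ground state with gap at least $3/4$. Thus $u_*$ is good, and openness forces $u_*=1$.

**Step 3: general $W$.** Apply Step 2 to the truncations $W^\ell$ of $W$ to $|x|\le\ell$. By (L2), all the resulting interactions are bounded in each $\|\cdot\|_p$, uniformly in $\ell$.

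By (L3) and dominated convergence, $\Theta_x^\ell(u)\to\Theta_x(u)$ and $F_x^\ell(u)\to F_x(u)$ in norm. Applying (L3) again gives $\alpha_u^\ell\to\alpha_u$ pointwise. Hence $w_x^\ell\to w_x$ in norm, and finally $\tau_t^{H+w^\ell}\to\tau_t^{H+w}$ pointwise. Both the conjugacy and the identities $\pi_0(w_x^\ell)\Omega_0=0$ pass to the limit. ∎

**Proof of Theorem B.** Take $\alpha,w$ from Proposition 9, and put $H_a^W=H_a[w]$. The map $\varphi\mapsto\varphi\circ\alpha$ is a bijection from $\mathrm{GS}(H+w)$ onto $\mathrm{GS}(H+W)$. Proposition 8 gives the classification and assertion 1.

Let $\varphi\in\mathrm{GS}(H+w)$. By (5) and the Cauchy–Schwarz inequality,
$$|\varphi(O')-\omega_0(O')|\le4\|O'\|\,\varphi(N_n(x))^{1/2}\qquad(O'\in\mathcal A_{n-1}(x)).$$
For fixed $n$, Proposition 7 shows that $\varphi(N_n(x))\to0$ as $|x|\to\infty$. For local $O$, (L2) shows that $\mathbb E_{n-1,x}\alpha(T_xO)$ approximates $\alpha(T_xO)$ as $n\to\infty$, uniformly in $x$. This proves assertion 2 for local $O$, and density gives the general case.

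If $W$ is translation invariant, so is $\omega_W$. Assertion 3 then follows from assertion 2. ∎

## 6. Generic uniqueness

We will use differentiability of the lowest energy in each sector. Generic differentiability is a classical route to uniqueness of invariant equilibrium states [18]. Here the states to be excluded are not translation invariant, and we need the following additional argument.

**Lemma 10.** *Let $w$ be admissible and translation invariant, let $a\ne0$, and put $\mathcal G=\mathcal G_a[w]$. Suppose that for every $m\ge1$ and every local $O$, the number*
$$\varphi_{m,\psi}(O)=\sum_{x\in\mathbb Z^2}\big\langle\psi,\pi_a\big(T_x(P_m^\perp OP_m^\perp)\big)\psi\big\rangle$$
*is the same for all unit vectors $\psi\in\mathcal G$. Then $\mathcal G=0$.*

*Proof.* Suppose $\mathcal G\ne0$. Each $\varphi_{m,\psi}$ is a bounded positive functional, since
$$\sum_x\|P_m(x)^\perp\psi\|^2\le4m^2\|N^{1/2}\psi\|^2<\infty.$$

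**Translations.** A translate of any $\pi_{a'}$ is irreducible and has a vector state of finite energy. By Proposition 3, translations therefore permute the finite set $\mathcal I$. The stabilizer $\Gamma$ of $a$ has finite index in $\mathbb Z^2$, so it is infinite.

For $x\in\Gamma$, choose a unitary $U_x$ with $\pi_a\circ T_x=U_x^*\pi_a(\cdot)U_x$, taking $U_0=1$. By irreducibility, $U_x^*$ equals $U_{-x}$ up to a phase. Translations preserve ground states, so $U_x\mathcal G=\mathcal G$.

The functional $\varphi_{m,\psi}$ has the form (2), apart from normalization. Its density matrix in sector $a$ is
$$\Xi_m=\sum_{x\in\Gamma}|P_m^\perp U_x\psi\rangle\langle P_m^\perp U_x\psi|.$$
By hypothesis, this trace-class operator does not depend on the unit vector $\psi\in\mathcal G$.

**A rank bound.** Call $\zeta\in\mathcal G$ a *frame vector* if
$$\sum_{x\in\Gamma}|\langle\zeta,U_x\psi\rangle|^2=\|\psi\|^2\qquad\text{for all }\psi\in\mathcal G.$$
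Frame vectors are nonzero, and any two have the same norm:
$$\|\zeta'\|^2=\sum_x|\langle\zeta,U_x\zeta'\rangle|^2=\sum_x|\langle\zeta',U_{-x}\zeta\rangle|^2=\|\zeta\|^2.$$

Let $\xi_1,\dots,\xi_k$ be orthonormal eigenvectors of $\Xi_m$ with eigenvalues $\lambda_j>0$. They lie in the range of $P_m^\perp$. Let $\zeta_j$ be the projection of $\lambda_j^{-1/2}\xi_j$ onto $\mathcal G$, and define
$$J_j:\mathcal G\to\ell^2(\Gamma),\qquad(J_j\psi)(x)=\langle\zeta_j,U_x\psi\rangle.$$
For every $\psi\in\mathcal G$,
$$\langle J_i\psi,J_j\psi\rangle=\frac{\langle\xi_j,\Xi_m\xi_i\rangle}{\sqrt{\lambda_i\lambda_j}}\,\|\psi\|^2=\delta_{ij}\|\psi\|^2.$$
By polarization, the $J_j$ are isometries with orthogonal ranges. In particular, each $\zeta_j$ is a frame vector.

If $e_0\in\ell^2(\Gamma)$ is the basis vector at the origin, then $J_j^*e_0=\zeta_j$. Hence $\sum_j\|\zeta_j\|^2\le1$. Writing $d>0$ for the common squared norm of frame vectors, we obtain
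$$\operatorname{rank}\Xi_m\le1/d\qquad\text{for every }m.$$

**The contradiction.** The term $x=0$ shows that the range of $\Xi_m$ contains $P_m^\perp\mathcal G$. Since $a\ne0$, we have $\mathcal H_a(\emptyset)=0$, so $P_m^\perp\to1$ strongly. Thus $P_m^\perp$ is eventually injective on any given finite-dimensional subspace of $\mathcal G$, and $\dim\mathcal G\le1/d$.

For large $m$ we then have $\|P_m^\perp\psi'\|\ge\frac12\|\psi'\|$ for all $\psi'\in\mathcal G$. This gives $\operatorname{Tr}\Xi_m\ge\sum_{x\in\Gamma}\frac14=\infty$, a contradiction. ∎

**Proof of Theorem C.**

**The set is a $G_\delta$.** Fix a local $O$ and $k\ge1$. Consider the set of $W\in\mathcal U$ for which $H+W$ has two ground states whose values on $O$ differ by at least $1/k$.

If $W^j\to W$, then (L1) gives $\delta_{W^j}(O')\to\delta_W(O')$ for every local $O'$. Hence weak\* limits of ground states of $H+W^j$ are ground states of $H+W$. By compactness of the state space, the set just defined is closed in $\mathcal U$. The non-uniqueness set is the union of these closed sets over $k$ and over a countable dense family of local $O$.

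**The set is dense.** Fix $W\in\mathcal U$, and take $\alpha,w$ from Proposition 9. Let $\mathcal B$ be the separable real Banach space of sequences $b=(b_n)_{n\ge1}$ with
$$b_n=b_n^*\in\mathcal A_n,\qquad b_nP_n=0,\qquad\|b\|=\sum_ne^n\|b_n\|<\infty.$$
The interaction $\hat b_x=T_x\sum_nb_n$ is translation invariant, its terms annihilate $\Omega_0$, and $\|\hat b\|_p\le C_p\|b\|$ for every $p$. So $w+\hat b$ is admissible for $b$ in some open ball around $0$.

On this ball put $E_a(b)=\inf\operatorname{spec}H_a[w+\hat b]$. The forms have the common domain $\operatorname{Dom}N^{1/2}$ and are affine in $b$, so $E_a$ is concave. By the form bounds and Proposition 5, $0\le E_a\le5/2$. Hence $E_a$ is continuous.

Mazur's theorem [19, Theorem 1.20] states that a continuous convex function on an open convex subset of a separable Banach space is Gateaux differentiable on a dense $G_\delta$. Since $\mathcal I$ is finite, there are arbitrarily small $b$ at which all the $E_a$ are Gateaux differentiable. Fix such a $b$.

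For a unit vector $\psi\in\mathcal G_a[w+\hat b]$, a direction $b'\in\mathcal B$, and small $t$ of either sign, the variational principle gives
$$E_a(b+tb')\le E_a(b)+t\sum_x\langle\psi,\hat b'_x\psi\rangle.$$
The sum must therefore equal the derivative of $E_a$ at $b$ in the direction $b'$. In particular, it does not depend on $\psi$.

For self-adjoint $O\in\mathcal A_n$ with $n\ge m$, choose $b'$ with the single nonzero entry $b_n'=P_m^\perp OP_m^\perp$. By linearity in $O$, the hypothesis of Lemma 10 holds. Hence $\mathcal G_a[w+\hat b]=0$ for every $a\ne0$, and Proposition 8 gives $\mathrm{GS}(H+w+\hat b)=\{\omega_0\}$.

Now put $W_x^b=W_x+\alpha^{-1}(\hat b_x)$. This interaction is translation invariant. By (L2), it tends to $W$ in every norm $\|\cdot\|_p$ as $b\to0$. The automorphism $\alpha$ conjugates $\tau^{H+W^b}$ to $\tau^{H+w+\hat b}$, because it maps the common core $\mathcal A_\infty$ onto itself and intertwines the generators there. Thus $H+W^b$ has exactly one ground state, which proves density.

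**Finite-range examples.** Let $\mathbf e=(1,0)$, and use the swaps of Lemma 4 to define
$$W_x=\lambda\sum_{s\in\{v_0+x,\ f_0+x\}}\big(1-\Sigma_{s,s+\mathbf e}\big).\tag{13}$$
Each term is nonnegative and annihilates $\Omega_0$. So $W$ is admissible for small $\lambda>0$, and $H_a[W]\ge N$.

Fix $a\ne0$, and let $n_a\in\{1,2\}$ be the lowest eigenvalue of $N$ on $\mathcal H_a$. By Proposition 5, there is a unit vector in some $\mathcal H_a(X)$ with $|X|=n_a$. If $n_a=2$, choose $X$ to consist of a vertex and a face in rows so far apart that the horizontal swaps in the two rows have disjoint supports.

Use successive swaps to move each excitation $0,1,\dots,M-1$ steps to the right. This produces $M^{n_a}$ orthonormal vectors. Let $\psi_M$ be their normalized sum. Every horizontal swap fixes $\psi_M$, except the $2n_a$ swaps at the ends of the occupied intervals. Each of those has $\langle\psi_M,(1-\Sigma)\psi_M\rangle=1/M$. The energy of $\psi_M$ is therefore $n_a+2n_a\lambda/M$, so
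$$\inf\operatorname{spec}H_a[W]=n_a.$$

Since $N\ge n_a$, any $\psi\in\mathcal G_a[W]$ must be fixed by every horizontal swap. Then $\|q_s\psi\|=\|q_{s+\mathbf e}\psi\|$ for every cell $s$. As $\sum_s\|q_s\psi\|^2<\infty$, all these norms vanish, and $\psi\in\mathcal H_a(\emptyset)=0$. Proposition 8 now gives $\mathrm{GS}(H+W)=\{\omega_0\}$. ∎

## References

1. M. Cha, P. Naaijkens, B. Nachtergaele, *The complete set of infinite volume ground states for Kitaev's abelian quantum double models*, Commun. Math. Phys. 357 (2018); arXiv:1608.04449.
2. A. Kitaev, *Fault-tolerant quantum computation by anyons*, Ann. Physics 303 (2003), 2–30.
3. C. Cheng, N. Higson, D. Polo Ojito, E. Prodan, *Ground-state spaces of generalized stabilizer codes*, arXiv:2610.33221.
4. P. Naaijkens, *Anyons in infinite quantum systems*, PhD thesis, Radboud University Nijmegen, 2012.
5. M. Hamdan, *Infinite volume ground states in the non-Abelian quantum double model*, PhD thesis, Cardiff University, 2024.
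6. A. Bols, S. Vadnerkar, *Classification of the anyon sectors of Kitaev's quantum double model*, arXiv:2310.19661.
7. A. Bols, M. Hamdan, P. Naaijkens, S. Vadnerkar, *The category of anyon sectors for non-abelian quantum double models*, arXiv:2503.15611.
8. S. Bravyi, M. Hastings, S. Michalakis, *Topological quantum order: stability under local perturbations*, arXiv:1001.0344; S. Bravyi, M. Hastings, *A short proof of stability of topological order under local perturbations*, arXiv:1001.4363.
9. S. Michalakis, J. Zwolak, *Stability of frustration-free Hamiltonians*, Commun. Math. Phys. 322 (2013), 277–302.
10. B. Nachtergaele, R. Sims, A. Young, *Stability of the bulk gap for frustration-free topologically ordered quantum lattice systems*, arXiv:2102.07209.
11. M. Cha, P. Naaijkens, B. Nachtergaele, *On the stability of charges in infinite quantum spin systems*, arXiv:1804.03203.
12. D. Yarotsky, *Uniqueness of the ground state in weak perturbations of non-interacting gapped quantum lattice systems*, J. Stat. Phys. 118 (2005).
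13. S. Bachmann, W. De Roeck, B. Donvil, M. Fraas, *Stability of invertible, frustration-free ground states against large perturbations*, arXiv:2110.11194.
14. L. Becker, S. Teufel, M. Wesle, *Automorphic equivalence within gapped phases of infinitely extended fermion systems*, arXiv:2507.13321.
15. O. Bratteli, D. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, 2nd ed., Springer.
16. M. Hastings, X.-G. Wen, *Quasi-adiabatic continuation of quantum states*, Phys. Rev. B 72 (2005), 045141.
17. S. Bachmann, S. Michalakis, B. Nachtergaele, R. Sims, *Automorphic equivalence within gapped phases of quantum lattice systems*, Commun. Math. Phys. 309 (2012), 835–871.
18. G. Gallavotti, S. Miracle-Solé, *Statistical mechanics of lattice systems*, Commun. Math. Phys. 5 (1967).
19. R. Phelps, *Convex Functions, Monotone Operators and Differentiability*, 2nd ed., Lecture Notes in Mathematics 1364, Springer, 1993.
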